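\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\obsc}{obs_c}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the $n\log n$ bound on the obstacle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{convex obstacle number} of a graph $G$ is the least number of convex obstacles for which $G$ is the visibility graph of some points in the plane.
Balko, Cibulka, and Valtr proved that it is at most $n\lceil\log n\rceil-n+1$ when $G$ has $n$ vertices.
We give a short proof of the same bound.
The vertices get explicit integer coordinates, with consecutive squares as their heights, and a non-edge between the heights $a^2$ and $b^2$ is blocked at the height $ab$.
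One lexicographic comparison and one quadratic identity show that no edge is blocked.
The argument also yields their bound in terms of the subchromatic number.
\end{abstract}

\maketitle

\section{Introduction}

Place the vertices of a graph $G$ at distinct points of the plane and choose a finite family of polygons, called \emph{obstacles}.
A pair of vertices is \emph{blocked} if the segment joining them meets an obstacle.
The points and the obstacles form an \emph{obstacle representation} of $G$ if the blocked pairs are precisely the non-edges of $G$.
The least possible number of obstacles is the \emph{obstacle number} $\obs(G)$.
If only convex obstacles are allowed, it is the \emph{convex obstacle number} $\obsc(G)$, so that $\obs(G)\le\obsc(G)$.

As in~\cite{BCV18}, points and segments count as convex polygons.
Remark~\ref{rem-conventions} shows that the main theorem also holds under the stricter conventions used elsewhere.
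The \emph{height} of a point is its $y$-coordinate, and $\log$ denotes the binary logarithm.

\subsection{Bounds on the obstacle number}

Both parameters go back to Alpert, Koch, and Laison~\cite{AKL10}, who proved that they are unbounded.
Mukkamala, Pach, and P\'alv\"olgyi~\cite{MPP12} showed that some $n$-vertex graphs need $\Omega(n/\log n)$ obstacles.
This was raised to $\Omega(n/(\log\log n)^2)$ by Dujmovi\'c and Morin~\cite{DM15}, and to $\Omega(n/\log\log n)$ by Balko et al.~\cite{BCG24}, who also obtained $\Omega(n)$ for convex obstacles.

To our knowledge, the best general upper bound is still the following one.
The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Balko, Cibulka, and Valtr~\cite{BCV18}]
\label{thm-main}
Every graph $G$ with $n\ge1$ vertices satisfies
\[
\obsc(G)\le n\lceil\log n\rceil-n+1.
\]
Moreover, a single set of $n$ points serves for all such graphs and for all bijections between their vertices and the points.
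\end{theorem}

The \emph{subchromatic number} $\chi_s(G)$ is the least $r$ such that the vertices of $G$ can be split into $r$ color classes, each inducing a disjoint union of cliques.
It is at most the chromatic number.
A few more lines give the second general upper bound of~\cite{BCV18}.

\begin{theorem}[Balko, Cibulka, and Valtr~\cite{BCV18}]
\label{thm-sub}
Every graph $G$ with $n\ge1$ vertices satisfies
\[
\obsc(G)\le(n-1)(\lceil\log\chi_s(G)\rceil+1).
\]
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in~\cite{BCV18} starts from a \emph{dilated} drawing of a complete bipartite graph, whose vertices lie on two vertical lines with slowly increasing gaps.
A geometric lemma, proved with a limit argument, shows that the edges with a given sum of indices form a cap on the boundary of a single face.
The vertex set is then halved repeatedly, and the halves are shifted by smaller and smaller amounts.
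An induction over these rounds, governed by parameters $\delta,\varepsilon,\alpha,\varepsilon_2,\varepsilon_3,\dots$, shows that the old caps survive each shift and that the old edges do not spoil the new caps.
The conference version~\cite{BCV15} uses a variant of Horton sets and states the bound $2n\log n$.
We know of no other proof.

The layout of our construction is due to~\cite{BCV18}.
From that paper we take the slowly increasing gaps, the binary splitting at separated scales, the grouping of pairs by their sums, and the use of convex hulls of one point from each non-edge.
Obtaining a coordinate by reading binary digits in a large base is familiar from Horton's construction~\cite{Hor83}.

The new step is to put the vertices at heights $a^2$ and to block each non-edge at the geometric mean of the heights of its ends.
With these explicit points, a single lemma compares any segment with any obstacle directly in the final drawing.
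The identity~\eqref{eq-identity} replaces the lemma on caps, the inequality~\eqref{eq-strip} replaces the margins $\alpha$ and $\delta$, and a lexicographic comparison replaces the rounds of shifts together with the induction.
Faces of the drawing play no role, and the only number to be chosen is the base.

\section{Drawings with square heights}
\label{sec-drawing}

Let $V=\{n^2,n^2+1,\dots,n^2+n-1\}$.
By a \emph{pair} we mean $(a,b)\in V^2$ with $a<b$.
Suppose that every $a\in V$ is given a word $\omega_a\in\{0,1\}^k$, and that these words are lexicographically non-decreasing in $a$.
(Equal words will be needed only for Theorem~\ref{thm-sub}.)
For a string $\xi\in[0,1]^k$, let $[\xi]=\sum_{i=1}^k\xi_iR^{k-i}$ be its value in a large base $R$, which we fix below.
We draw $a\in V$ at the point
\[
p_a=([\omega_a],\,a^2).
\]

The \emph{stem} of a pair $(a,b)$ is the longest common prefix $w$ of $\omega_a$ and $\omega_b$.
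The point $(1-t)p_a+tp_b$ of the segment $p_ap_b$ has $x$-coordinate $[\xi]$, where $\xi=(1-t)\omega_a+t\omega_b$.
We call $\xi$ its \emph{digit string}.
If $\omega_a=\omega_b$, then $\xi=w$.
Otherwise $w$ is followed by $0$ in $\omega_a$ and by $1$ in $\omega_b$, and so
\[
\xi=(w,t,\dots).
\]
The point at height $y$ has $t=(y-a^2)/(b^2-a^2)$.
Hence the points of integer height on all the segments give a finite set of digit strings that does not depend on $R$.
We fix an integer $R\ge2$ so large that, on this set, $[\xi]<[\eta]$ whenever $\xi$ lexicographically precedes $\eta$.

If $\omega_a\ne\omega_b$, then the \emph{type} of the pair $(a,b)$ is $(w,a+b)$, where $w$ is its stem.
Its \emph{mark} $m_{a,b}$ is the point of $p_ap_b$ at height $ab$, which corresponds to $t=a/(a+b)$.

\begin{lemma}
\label{lem-marks}
Let $F$ be a nonempty set of pairs of the same type $(w,s)$, and let $(c,d)$ be any pair not in $F$.
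Then the segment $p_cp_d$ is disjoint from $O=\conv\{m_{a,b}:(a,b)\in F\}$.
\end{lemma}

\begin{proof}
Every $(a,b)\in F$ satisfies $4ab=s^2-(b-a)^2$ and $0<(b-a)^2<n^2<2s-1$.
Therefore $O$ lies in the horizontal strip
\begin{equation}
\label{eq-strip}
\Bigl(\frac{s-1}{2}\Bigr)^2<y<\Bigl(\frac{s}{2}\Bigr)^2.
\end{equation}
No square of an integer lies in this range.
Thus $p_cp_d$ either misses the strip, and we are done, or it crosses the whole strip.
Assume the latter.
It suffices to show that the marks of $F$ are all strictly to the left, or all strictly to the right, of $p_cp_d$.

Let $(a,b)\in F$ and let $z=(1-\mu)p_c+\mu p_d$ be the point of $p_cp_d$ at height $ab$.
Put $\lambda=a/s$ and note that $0<\lambda,\mu<1$.
If $w'$ is the stem of $(c,d)$, then the digit strings of $m_{a,b}$ and $z$ are
\[
(w,\lambda,\dots)\qquad\text{and}\qquad(w',\mu,\dots),
\]
where the second is just $w'$ if $\omega_c=\omega_d$.
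By the choice of $R$, we need only check that these strings differ and that their lexicographic order is the same for all $(a,b)\in F$.

Suppose that $w\ne w'$.
At the first difference, either a bit of $w$ is compared with a bit of $w'$, or a bit of the longer stem is compared with a number strictly between $0$ and $1$.
Either way, the order is determined by $w$ and $w'$ alone.

Suppose that $w=w'$, so that we compare $\lambda$ with $\mu$.
Write $c=a+u$ and $d=b+v$.
Since $\mu(d^2-c^2)=ab-c^2$, we have
\begin{equation}
\label{eq-identity}
s(d^2-c^2)(\lambda-\mu)=bc^2+ad^2-ab(a+b)=2ab(u+v)+(bu^2+av^2).
\end{equation}
Here $0<bu^2+av^2<2ab$, because $(u,v)\ne(0,0)$, $u^2<n^2\le a$, and $v^2<n^2\le b$.
As $u+v=c+d-s$ is an integer, it follows that $\lambda>\mu$ if $c+d\ge s$, and $\lambda<\mu$ if $c+d<s$.
Again the order does not depend on $(a,b)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
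\label{sec-main}

Identify the vertices of $G$ with $V$ in any way.
Let $k=\lceil\log n\rceil$, let $\omega_a$ be the $k$-digit binary expansion of $a-n^2$, and draw $a$ at $p_a$.
These points do not depend on $G$.
For each type that occurs among the non-edges of $G$, take as an obstacle the convex hull of the marks of the non-edges of this type.
Each non-edge is blocked at its mark, and no edge is blocked, by Lemma~\ref{lem-marks}.

It remains to count the types.
The prefixes of the words $\omega_a$ form a binary tree with $n$ leaves, and the stems are its $n-1$ nodes with two children.
For a stem $w$, let $n_w$ be the number of vertices whose word begins with $w$.
These vertices form two intervals of integers, according to the next bit, and a pair with stem $w$ has one element in each interval.
Its sum thus takes one of $n_w-1$ values.
Since every word has $k$ proper prefixes, the number of types is at most
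\begin{equation}
\label{eq-count}
\sum_w(n_w-1)\le nk-(n-1).
\end{equation}
This proves Theorem~\ref{thm-main}.\qed

\begin{remark}
\label{rem-conventions}
Some authors~\cite{BCG24} require pairwise disjoint nondegenerate polygons and no three collinear vertices.
By~\eqref{eq-strip}, our obstacles contain no vertex, and obstacles with different sums are disjoint.
Obstacles with different stems are separated by a vertical line, by the comparison of digit strings in the case $w\ne w'$ above.
So we may replace each obstacle by its Minkowski sum with a small square centered at the origin, keeping it disjoint from the vertices, the edges, and the other obstacles.
Every non-edge now meets the interior of an obstacle.
The representation therefore survives every small enough perturbation of the vertices, in particular one into general position.
As there are finitely many graphs on $V$, one perturbation works for all of them.
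\end{remark}

\begin{remark}
One can take $R=4n^6$.
Indeed, every digit that we compare is a fraction in $[0,1]$ with a denominator $b^2-a^2<2n^3$.
Two distinct digits thus differ by at least $1/(R-1)=\sum_{j\ge1}R^{-j}$, which outweighs all the later digits.
The points $p_a$ then have integer coordinates with $O(\log^2n)$ bits.
\end{remark}

\section{Proof of Theorem~\ref{thm-sub}}

We pass to color classes in the same way as~\cite{BCV18}.
Let $r=\chi_s(G)$ and $k=\lceil\log r\rceil$, and color $G$ with $0,\dots,r-1$ so that each class induces a disjoint union of cliques.
Identify the vertices with $V$ so that the colors are non-decreasing and each of these cliques is an interval.
Let $\omega_a$ be the $k$-digit binary expansion of the color of $a$, and draw $a$ at $p_a$.

We block the non-edges between different classes by convex hulls of marks, as in Section~\ref{sec-main}.
By Lemma~\ref{lem-marks}, no edge is blocked.
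The tree of prefixes now has $r$ leaves, so the count~\eqref{eq-count}, taken over its $r-1$ nodes with two children, gives at most $nk-(r-1)$ obstacles.

Each class lies on its own vertical line.
Whenever $a$ and $a+1$ belong to different cliques of one class, we add a one-point obstacle in the relative interior of $p_ap_{a+1}$, avoiding the finitely many non-vertical segments $p_cp_d$.
These at most $n-r$ points block exactly the non-edges inside the classes.
Since $r-1\ge k$, the total number of obstacles is at most
\[
nk-(r-1)+(n-r)\le nk-k+n-1=(n-1)(k+1).
\]
This proves Theorem~\ref{thm-sub}.\qed

\end{document}
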